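\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Leg}{\mathcal L}

\title{A short proof of the sharp Santal\'o inequality in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artstein-Avidan recently found the maximum of $\vol_{n+1}(K)\vol_{n+1}(K^\circ)$, and all maximizers, among convex bodies in $\R^n\times[-1,1]$ that contain $\{0\}\times[-1,1]$ and have origin-symmetric horizontal sections. We give a short proof of this theorem, including the explicit constant, the equality cases and the functional form. A maximizer exists by compactness, and the Cauchy-Schwarz inequality yields a differential equation for its transport map. In rotated coordinates this becomes a sublinear boundary value problem. The second derivative test for a quotient shows that it has at most one positive solution, and none when $n=1$. One integration then gives the constant. The Hamilton-Jacobi potentials and the scalar analysis of the original proof are not needed.
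\end{abstract}

\section{Introduction}

Let $K^\circ=\{q:\langle p,q\rangle\le1\text{ for all }p\in K\}$ denote the polar of a convex body $K$. By the Blaschke-Santal\'o inequality \cite{Santalo,MP}, the product of the volumes of $K$ and $K^\circ$ is largest for ellipsoids, provided that $K$ is suitably centered. Functional versions for the Legendre transform appear in \cite{Ball,AKM,FM,Bobkov}.

Artstein-Avidan \cite{AA} replaced the centering assumption by the conditions
\begin{equation}\label{eq:class}
\{0\}\times[-1,1]\subset K\subset\R^n\times[-1,1],
\qquad K_t=-K_t\quad(-1\le t\le1),
\end{equation}
where $K_t=\{\xi\in\R^n:(\xi,t)\in K\}$, and solved the resulting extremal problem. For $n=1$ the disk is optimal. For $n\ge2$ the ball is beaten by a body of revolution that is pointed at one end and flat at the other. An equivalent statement gives the best constant in an inequality of Bobkov \cite{Bobkov} at the exponent $n+1$.

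This note gives a simpler proof. As in \cite{AA}, we pass from bodies to concave profiles, and from profiles to increasing paths in a square. In \cite{AA} the action of an arbitrary path is then estimated by two families of Hamilton-Jacobi potentials. Sharpness and uniqueness require a detailed study of singular integrals depending on a parameter.

We study only the optimal paths. The transport reduction has a converse, in the spirit of Kolesnikov and Werner \cite{KW}, which shows that optimal paths exist, are smooth, and solve a differential equation. When a path is written as a graph $y(x)$ over the \emph{diagonal} of the square, the equation reads
\[
\frac{-y''}{y-xy'}=n\,\frac{1-(y')^2}{1-x^2+y^2}.
\]
Multiplying $y$ by a number greater than $1$ preserves the left side and decreases the right side. This observation gives uniqueness, and a comparison of the same kind settles the planar case.

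Section~\ref{sec:statements} contains the statements. Sections~\ref{sec:transport} and~\ref{sec:unique} establish existence and uniqueness of the optimal profile, and Section~\ref{sec:constant} computes the constant. Bodies and functions are treated in Sections~\ref{sec:bodies} and~\ref{sec:functions}. Section~\ref{sec:comparison} describes what is borrowed from earlier work.

\section{Statements and extremizers}\label{sec:statements}

Fix $n\ge1$ and let $\kappa_n$ be the volume of the Euclidean unit ball of $\R^n$. The four results stated in this section are due to Artstein-Avidan \cite[Section~2]{AA}.

\subsection{Profiles and the sharp constant}

A \emph{profile} is a positive concave function $r$ on $(-1,1)$. It has finite limits at $\pm1$, which we take as its endpoint values. Its polar
\[
r^\circ(s)=\inf_{|t|<1}\frac{1-ts}{r(t)},\qquad |s|<1,
\]
is again a profile. Put
\[
A(r)=\int_{-1}^1r^n,\qquad B(r)=\int_{-1}^1(r^\circ)^n.
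\]

For $0<a\le1$ and $-a\le w\le1$, let
\[
c_a=\sqrt{a(1+a)^n},\qquad
R_a(w)=\sqrt{c_a^2+w(1-w)^n},\qquad
\eta_a(w)=\frac{(1-w)^n}{R_a(w)+c_a}.
\]
(In the notation of \cite{AA}, $c_a=2p_a$.) Define
\[
\Sigma_n(a)=c_a\log\frac1a+\int_{-a}^1\eta_a(w)\,dw,
\qquad
\Sigma_n(0)=\int_{-1}^1(1-t^2)^{n/2}\,dt.
\]
The polynomial $R_a^2$ is positive on $(-a,1]$ and has a simple zero at $-a$. Hence $1/R_a$ is integrable, and we may define an arc $\Gamma_a$ in the $(t,s)$-plane, ending at $(1,1)$, by
\begin{equation}\label{eq:arc}
t(w)=\exp\left(-\int_w^1\frac{\eta_a(v)}{2R_a(v)}\,dv\right),
\qquad s(w)=\frac{w}{t(w)},\qquad -a\le w\le1.
\end{equation}
Let $\sigma(t,s)=(-s,-t)$ be the reflection in the line $t+s=0$. The arcs $\Gamma_a$ and $\sigma\Gamma_a$ are those of \cite[Lemma~6.2]{AA}.

\begin{proposition}[The constant and the extremal path]\label{prop:constant}
The function $\Sigma_n$ has a maximum $M_n$ on $[0,1]$, attained at exactly one point $a_n$. One has $a_1=0$ and $M_1=\pi/2$. If $n\ge2$, then $0<a_n<1$, and $\Gamma_{a_n}\cup\sigma\Gamma_{a_n}$ is the graph of an increasing bijection $T_n$ of $[-1,1]$ which is smooth in the interior.
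\end{proposition}

Set $T_1(t)=t$ and, for every $n\ge1$,
\[
r_n(t)=(1-tT_n(t))^{1/2}\,T_n'(t)^{1/(2n)},\qquad |t|<1.
\]

\begin{theorem}[Profiles]\label{thm:profile}
Every profile satisfies $A(r)B(r)\le M_n^2$. The function $r_n$ is a profile, and equality holds exactly for the positive multiples of $r_n(t)$ and of $r_n(-t)$. Moreover $r_n^\circ(t)=r_n(-t)$, and for $n\ge2$ one has $r_n(-1)=0<r_n(1)$.
\end{theorem}

\subsection{The geometric and functional forms}

\begin{theorem}[Convex bodies]\label{thm:body}
Every convex body $K$ satisfying \eqref{eq:class} has
\[
\vol_{n+1}(K)\vol_{n+1}(K^\circ)\le\kappa_n^2M_n^2.
\]
The equality cases are exactly the bodies
\begin{equation}\label{eq:bodies}
\{(L\xi,t):\|\xi\|_2\le r_n(\varepsilon t),\ |t|\le1\},
\qquad L\in GL(n),\quad\varepsilon=\pm1.
\end{equation}
\end{theorem}

For $\varphi:\R^n\to[0,\infty]$, write
\[
V(\varphi)=\int_{\R^n}(1+\varphi)^{-(n+1)},\qquad
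\Leg\varphi(\xi')=\sup_\xi\bigl(\langle\xi,\xi'\rangle-\varphi(\xi)\bigr).
\]

\begin{theorem}[Convex functions]\label{thm:function}
Let $\varphi:\R^n\to[0,\infty]$ be even, convex and lower semicontinuous, with $\varphi(0)=0$ and $0<V(\varphi)<\infty$. Then
\[
V(\varphi)V(\Leg\varphi)\le\frac{(n+1)^2}{2^{n+2}}\,\kappa_n^2M_n^2.
\]
Equality holds exactly when the body $K_\varphi$ of Section~\ref{sec:functions} has the form \eqref{eq:bodies}. Up to invertible linear changes of variable, this gives the single function $\xi^2/2$ when $n=1$, and two functions, each the Legendre transform of the other, when $n\ge2$.
\end{theorem}

\section{Monotone transport and its converse}\label{sec:transport}

A \emph{path} is an increasing bijection $T$ of $(-1,1)$ which is $C^1$ outside a finite set. We associate with it an action and a function:
\[
I_n(T)=\int_{-1}^1(1-tT(t))^{n/2}\sqrt{T'(t)}\,dt,
\qquad
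r_T(t)=\exp\left(-\int_0^t\frac{T(u)}{1-uT(u)}\,du\right).
\]
Every profile satisfies $r(t)r^\circ(s)\le1-ts$. We first determine when equality holds along a given path.

\begin{lemma}[Contact]\label{lem:contact}
Let $T$ be a path. Then $r_T$ is a profile. A profile $r$ satisfies
\begin{equation}\label{eq:contact}
r(t)\,r^\circ(T(t))=1-tT(t)\qquad\text{for all }|t|<1
\end{equation}
if and only if $r=r(0)\,r_T$.
\end{lemma}

\begin{proof}
For fixed $s\in(-1,1)$,
\[
\frac{d}{dt}\log\frac{1-ts}{r_T(t)}=\frac{T(t)-s}{(1-tT(t))(1-ts)}.
\]
So the infimum defining $r_T^\circ(s)$ is positive and is attained at $t=T^{-1}(s)$. This proves \eqref{eq:contact} for $r_T$ and its multiples. It also shows that $r_T(t)=\min_s(1-ts)/r_T^\circ(s)$, so $r_T$ is concave.

Conversely, \eqref{eq:contact} says that $u\mapsto(1-uT(t))/r(u)$ is minimal at $u=t$. Therefore $r'/r=-T/(1-tT)$ wherever $r$ is differentiable. Since $\log r$ is locally Lipschitz, integration gives $r=r(0)\,r_T$.
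\end{proof}

\begin{lemma}[From profiles to paths and back]\label{lem:both}\leavevmode
\begin{enumerate}
\item[(i)] For every profile $r$ there is a path $T$ such that $\sqrt{A(r)B(r)}\le I_n(T)$, with equality only if $r=r(0)\,r_T$.
\item[(ii)] Every path $T$ satisfies $I_n(T)\le\sqrt{A(r_T)B(r_T)}$. If equality holds, then $T$ is smooth and, for some constant $\mu>0$,
\begin{equation}\label{eq:CS}
(1-tT)^n\,T'=\mu\,r_T^{2n}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $A=A(r)$ and $B=B(r)$, and define $T$ by
\[
\frac1B\int_{-1}^{T(t)}(r^\circ)^n=\frac1A\int_{-1}^tr^n.
\]
Both integrands are positive and continuous, so $T$ is a $C^1$ path with $r^\circ(T)^n\,T'=(B/A)\,r^n>0$. Hence
\[
\sqrt{AB}=\int_{-1}^1\sqrt{r^n\,r^\circ(T)^n\,T'}\le I_n(T).
\]
Equality forces \eqref{eq:contact}, and Lemma~\ref{lem:contact} applies.

(ii) By \eqref{eq:contact}, the Cauchy-Schwarz inequality and the substitution $s=T(t)$,
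\[
I_n(T)=\int_{-1}^1\sqrt{r_T^n}\,\sqrt{r_T^\circ(T)^n\,T'}\le\sqrt{A(r_T)B(r_T)}.
\]
In case of equality, $r_T^\circ(T)^n\,T'=\mu\,r_T^n$ outside a finite set, with $\mu>0$. By \eqref{eq:contact} this means $T'=\mu\,r_T^{2n}(1-tT)^{-n}$. The right side is continuous, so $T$ is $C^1$ and the identity holds everywhere. The right side is $C^k$ whenever $T$ is, so $T$ is smooth.
\end{proof}

Let $m=\sup_r\sqrt{A(r)B(r)}$. By Lemma~\ref{lem:both}(ii), $I_n(T)\le m$ for every path. We call a profile \emph{optimal} if $\sqrt{A(r)B(r)}=m$, and a path \emph{optimal} if $I_n(T)=m$.

\begin{proposition}[Existence]\label{prop:existence}
The number $m$ is finite, and optimal profiles and paths exist. The optimal profiles are exactly the positive multiples of the functions $r_T$ with $T$ optimal. Every optimal path is smooth and satisfies \eqref{eq:CS}.
\end{proposition}

\begin{proof}
Scaling $r$ does not change $A(r)B(r)$, so we may assume $r(0)=1$. Then $r^\circ\le1$, and $r(t)\le r(t)+r(-t)\le2$ by concavity. Thus $m<\infty$. A maximizing sequence consists of uniformly bounded concave functions, so a subsequence $r_j$ converges pointwise on $(-1,1)$. The limit $r$ is concave and nonnegative with $r(0)=1$, hence a profile. The definition of the polar gives $\limsup r_j^\circ\le r^\circ$. By bounded convergence and Fatou's lemma, $A(r_j)\to A(r)$ and $\limsup B(r_j)\le B(r)$. So $r$ is optimal.

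If $r$ is any optimal profile, the path of Lemma~\ref{lem:both}(i) satisfies $m\le I_n(T)\le m$. Hence $T$ is optimal and $r=r(0)\,r_T$. If $T$ is any optimal path, equality holds in Lemma~\ref{lem:both}(ii), and $r_T$ is optimal.
\end{proof}

\section{Uniqueness: graphs over the diagonal}\label{sec:unique}

\subsection{The equation of an optimal path}

For an optimal path $T$, put
\[
f=(1-tT)^{n/2}\sqrt{T'},\qquad g=\frac{(1-tT)^{n/2}}{\sqrt{T'}},
\]
so that $fg=(1-tT)^n$ and $f=gT'$.

\begin{lemma}[Equation and boundary values]\label{lem:ode}
There is a constant $c$ such that
\begin{equation}\label{eq:ode}
\frac{T''}{T'}=n\,\frac{tT'-T}{1-tT},
\qquad\qquad tf-Tg=2c.
\end{equation}
If $c=0$, then $T=\id$. If $c>0$, then $tT'-T>0$, $T(t)<t$, and
\[
f(-1)=0,\qquad f(1)=2c,\qquad T'(-1)=0,\qquad T'(1)=\infty,
\]
where the endpoint values are limits.
\end{lemma}

\begin{proof}
By \eqref{eq:CS} and \eqref{eq:contact}, $f$ and $g$ are constant multiples of $r_T^n$ and $r_T^\circ(T)^n$. In particular they have finite limits at $\pm1$. The definition of $r_T$ and the identity $fg=(1-tT)^n$ give
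\[
\frac{f'}f=-\frac{nT}{1-tT},\qquad\frac{g'}g=-\frac{ntT'}{1-tT}.
\]
Subtracting yields the first equation in \eqref{eq:ode}. Since $f=gT'$, these formulas also give $tf'=Tg'$, and so $(tf-Tg)'=0$.

Now $tT'-T=2c/g$, so $T''$ has the sign of $c$. If $c=0$, then $T$ is affine and equals $\id$. Let $c>0$. Then $T$ is strictly convex, so $T(t)<t$. At $t=1$ we have $fg=0$ and $f-g=2c$, whence $(f,g)=(2c,0)$. At $t=-1$ we have $fg=0$ and $g-f=2c$, whence $(f,g)=(0,2c)$. The limits of $T'=f/g$ follow.
\end{proof}

Replacing $T(t)$ by $-T(-t)$ preserves $I_n$, changes $c$ to $-c$, and changes $r_T(t)$ to $r_T(-t)$. So it remains to study the case $c>0$.

\subsection{The comparison argument}

Let $T$ be optimal with $c>0$. In the coordinates
\[
t=x+y,\qquad s=x-y,
\]
the curve $s=T(t)$ is the graph of a smooth function $y(x)$ on $(-1,1)$, and $\sigma$ is the map $(x,y)\mapsto(-x,y)$. With $y'=dy/dx$, we have $1-ts=1-x^2+y^2$ and
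\[
T'=\frac{1-y'}{1+y'},\qquad
\frac{d}{dx}\log T'=\frac{-2y''}{1-(y')^2},\qquad
(tT'-T)\frac{dt}{dx}=2(y-xy').
\]
Lemma~\ref{lem:ode} therefore gives
\begin{equation}\label{eq:bvp}
\begin{gathered}
Q[y]:=\frac{-y''}{y-xy'}=n\,\frac{1-(y')^2}{1-x^2+y^2},\\[1mm]
y>0,\qquad |y'|<1,\qquad y-xy'>0,\qquad y(\pm1)=0,\qquad y'(\pm1)=\mp1.
\end{gathered}
\end{equation}

\begin{lemma}[Comparison]\label{lem:comparison}
Problem \eqref{eq:bvp} has at most one solution in $C^2(-1,1)$, and any solution is even. For $n=1$ there is no solution.
\end{lemma}

\begin{proof}
Let $y$ be a solution and let $z$ be a positive $C^2$ function. Suppose that $y/z$ attains its maximum $\lambda$ at $x_0\in(-1,1)$. At this point $y=\lambda z$, $y'=\lambda z'$ and $y''\le\lambda z''$. Dividing by $y-xy'=\lambda(z-xz')>0$, we obtain
\begin{equation}\label{eq:touch}
Q[y](x_0)\ge Q[z](x_0).
\end{equation}

Let $z$ be a second solution. The boundary conditions give $y/z\to1$ at both endpoints. If $y>z$ somewhere, then $y/z$ has an interior maximum $\lambda>1$, at which
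\[
Q[y]=n\,\frac{1-\lambda^2(z')^2}{1-x^2+\lambda^2z^2}
<n\,\frac{1-(z')^2}{1-x^2+z^2}=Q[z].
\]
This contradicts \eqref{eq:touch}. Hence $y\le z$, and by symmetry $y=z$. Since $y(-x)$ is also a solution, $y$ is even.

For $n=1$ take $z=\sqrt{1-x^2}$. Then $z''=-z^{-3}$ and $z-xz'=1/z$, so $Q[z]=1/(1-x^2)>Q[y]$ everywhere. But $0<y\le1-|x|$, so $y/z$ tends to $0$ at both endpoints and has an interior maximum. This again contradicts \eqref{eq:touch}.
\end{proof}

\begin{proposition}[The optimal paths]\label{prop:paths}
For $n=1$, the only optimal path is $T_*=\id$. For $n\ge2$ there are exactly two: a path $T_*$ with $c>0$, which lies below the diagonal, and the path $-T_*(-t)$, which lies above it. In both cases the graph of $T_*$ is invariant under $\sigma$.
\end{proposition}

\begin{proof}
An optimal path exists. By Lemmas~\ref{lem:ode} and~\ref{lem:comparison}, we need only show that $\id$ is not optimal for $n\ge2$. Consider the cone $r(t)=1+t$. The quotient $(1-ts)/(1+t)$ is strictly decreasing in $t$, so $r^\circ(s)=(1-s)/2$, and the infimum is not attained in $(-1,1)$. Thus \eqref{eq:contact} fails for every path, and $r$ is not optimal, by Proposition~\ref{prop:existence}. For $n\ge2$ it follows that
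\[
m>\sqrt{A(r)B(r)}=\frac{2^{n/2+1}}{n+1}\ge\frac43=\int_{-1}^1(1-t^2)\,dt\ge I_n(\id).\qedhere
\]
\end{proof}

\section{The value of the maximum}\label{sec:constant}

The maximizers are now classified, and it remains to match them with the formulas of Section~\ref{sec:statements}. For each $a$ we complete $\Gamma_a$ to a path of action at least $\Sigma_n(a)$.

\begin{lemma}[Test paths]\label{lem:test}
For every $0<a\le1$ there are $b\in(0,a]$ and a path $U_a$ through $(\sqrt b,-\sqrt b)$ such that
\begin{equation}\label{eq:test}
I_n(U_a)=\Sigma_n(a)+\int_{-a}^{-b}\frac{R_a(w)}{|w|}\,dw.
\end{equation}
If $\Gamma_a$ starts on the line $t+s=0$, then $b=a$ and the closed graph of $U_a$ is $\Gamma_a\cup\sigma\Gamma_a$.
\end{lemma}

\begin{proof}
Note that $w\eta_a=R_a-c_a$. Hence, along $\Gamma_a$ and for $-a<w<1$,
\[
\frac{dt}{dw}=\frac{t\,\eta_a}{2R_a}>0,\qquad
\frac{ds}{dw}=\frac{R_a+c_a}{2R_a\,t}>0.
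\]
Since $\eta_a(R_a+c_a)=(1-w)^n$, the element of action is
\begin{equation}\label{eq:element}
(1-ts)^{n/2}\sqrt{dt\,ds}=\frac{\eta_a(R_a+c_a)}{2R_a}\,dw=\frac12\,\eta_a\,dw+c_a\frac{dt}t.
\end{equation}
The first and last expressions also agree along the hyperbola $s=-a/t$, $t>0$, where $w=ts$ is constant.

If $\Gamma_a$ meets the line $t+s=0$, discard its part in $t+s<0$. Otherwise $t(-a)>\sqrt a$, and we prolong $\Gamma_a$ backwards along the hyperbola to $(\sqrt a,-\sqrt a)$. In both cases we obtain a strictly increasing curve from a point $(\sqrt b,-\sqrt b)$, with $0<b\le a$, to $(1,1)$. Together with its image under $\sigma$, it forms the graph of a path $U_a$. Since $\sigma$ preserves the action, \eqref{eq:element} gives
\[
I_n(U_a)=\int_{-b}^1\eta_a(w)\,dw+c_a\log\frac1b.
\]
This is \eqref{eq:test}, because $\eta_a=(c_a-R_a)/|w|$ for $w<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
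We show in addition that $M_n=m$ and $T_n=T_*$. We have $\Sigma_n(0)=I_n(\id)\le m$, and $\Sigma_n(a)\le I_n(U_a)\le m$ for $a>0$. If $\Sigma_n(a)=m$ with $a>0$, then $b=a$ in \eqref{eq:test}, and $U_a$ is an optimal path through $(\sqrt a,-\sqrt a)$. For $n=1$, Proposition~\ref{prop:paths} excludes this and gives $m=\Sigma_1(0)=\pi/2$.

Let $n\ge2$, and let $f,g,c,y$ be associated with $T_*$. By the same proposition, $\Sigma_n(0)<m$, and $\Sigma_n(a)=m$ is possible only for $a=y(0)^2\in(0,1)$. We check that this $a$ does give the value $m$.

Follow the half $x\ge0$ of the graph $s=T_*(t)$, and put $w=ts=x^2-y^2$. The function $y$ is even, positive and concave. So $dw/dx=2x-2yy'$ vanishes at $x=0$, where $w=-a$, and is positive for $x>0$. From $f=gT_*'$, $tf-sg=2c$ and $fg=(1-w)^n$ we get
\[
g\,\frac{dw}{dt}=tf+sg,\qquad (tf+sg)^2=4c^2+4w(1-w)^n.
\]
At $x=0$ these identities give $c=c_a$. For $x>0$ they then give $tf+sg=2R_a$, so that $tf=R_a+c_a$ and $g=(1-w)^n/f=t\eta_a$. Consequently
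\[
\frac{dt}{dw}=\frac{t\,\eta_a}{2R_a},\qquad t\to1\ \text{ as }w\to1.
\]
By \eqref{eq:arc}, this half of the graph is $\Gamma_a$, and by symmetry the other half is $\sigma\Gamma_a$. Lemma~\ref{lem:test} now gives $T_*=U_a$ and $m=I_n(U_a)=\Sigma_n(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
We have $m=M_n$ and $T_*=T_n$, and $r_n$ is a multiple of $r_{T_n}$ by \eqref{eq:CS}. The inequality and its equality cases thus follow from Propositions~\ref{prop:existence} and~\ref{prop:paths}. The endpoint values of $r_n^n=f$ are given by Lemma~\ref{lem:ode}. Finally, invariance under $\sigma$ means that $T_n(-s)=-t$ when $s=T_n(t)$, and hence $T_n'(-s)=1/T_n'(t)$. The definition of $r_n$ then gives $r_n(t)r_n(-s)=1-ts$. By \eqref{eq:contact}, $r_n(-s)=r_n^\circ(s)$.
\end{proof}

\section{From profiles to convex bodies}\label{sec:bodies}

We use two classical results. Brunn's principle \cite{Schneider} states that, for a convex body $K\subset\R^n\times\R$, the function $\vol_n(K_t)^{1/n}$ is concave on the interval where $K_t\ne\emptyset$. The symmetric Blaschke-Santal\'o inequality \cite{MP,Schneider} states that $\vol_n(C)\vol_n(C^\circ)\le\kappa_n^2$ for every convex body $C=-C$ in $\R^n$, with equality exactly for ellipsoids.

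\begin{proof}[Proof of Theorem~\ref{thm:body}]
Both $K$ and $K^\circ$ satisfy \eqref{eq:class}, and their sections at heights in $(-1,1)$ are symmetric convex bodies. By Brunn's principle, $r(t)=(\vol_n(K_t)/\kappa_n)^{1/n}$ is a profile. For $|s|<1$, the definition of the polar gives
\begin{equation}\label{eq:section}
(K^\circ)_s=\bigcap_{|u|<1}(1-us)(K_u)^\circ.
\end{equation}
Hence, for every $|t|<1$,
\begin{equation}\label{eq:chain}
\vol_n((K^\circ)_s)\le(1-ts)^n\vol_n((K_t)^\circ)\le\kappa_n\left(\frac{1-ts}{r(t)}\right)^n.
\end{equation}
Thus $\vol_n((K^\circ)_s)\le\kappa_nr^\circ(s)^n$, and
\[
\vol_{n+1}(K)\vol_{n+1}(K^\circ)\le\kappa_n^2A(r)B(r)\le\kappa_n^2M_n^2.
\]
If $K_t=r(t)E$ for a fixed centered ellipsoid $E$, then $(K^\circ)_s=r^\circ(s)E^\circ$ by \eqref{eq:section}. So the bodies \eqref{eq:bodies} give equality.

Conversely, suppose that $K$ gives equality. Then $r=r(0)\,r_T$ for an optimal path $T$. Also $\vol_n((K^\circ)_s)=\kappa_nr^\circ(s)^n$ for almost every $s\in(-1,1)$, and so for every such $s$, since the $n$th roots of both sides are concave. By \eqref{eq:contact}, both inequalities in \eqref{eq:chain} are equalities when $s=T(t)$. The second shows that $K_t$ is an ellipsoid. The first shows that $(K^\circ)_{T(t)}=(1-tT(t))(K_t)^\circ$. Using \eqref{eq:section} and taking polars, we find
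\[
\frac{K_u}{1-uT(t)}\subset\frac{K_t}{1-tT(t)},\qquad |t|,|u|<1.
\]

Fix a unit vector $\theta\in\R^n$ and let $h(t)=\max_{\xi\in K_t}\langle\xi,\theta\rangle$. Since $K$ is convex, $h$ is a profile. The last inclusion says that $h$ satisfies \eqref{eq:contact}, so $h=h(0)\,r_T$ by Lemma~\ref{lem:contact}. As $\theta$ was arbitrary, $K_t=r_T(t)K_0$ for $|t|<1$. Here $K_0$ is a centered ellipsoid and $r_T(t)$ is a multiple of $r_n(\pm t)$. Since $K$ is the closure of its interior, it has the form \eqref{eq:bodies}.
\end{proof}

\section{From convex bodies to functions}\label{sec:functions}

For completeness we include the projective correspondence of \cite[Section~8]{AA}. Let
\[
P(\xi,z)=\left(\frac{\sqrt2\,\xi}{1+z},\frac{z-1}{z+1}\right),
\qquad K_\varphi=\overline{P(\epi\varphi)}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:function}]
The map $P$ is a homeomorphism of $\R^n\times[0,\infty)$ onto $\R^n\times[-1,1)$ which takes segments to segments. So $K_\varphi$ is convex and satisfies \eqref{eq:class}, and the closure adds points only at height $1$. The Jacobian of $P$ is $2^{n/2+1}(1+z)^{-n-2}$, and integration in $z$ gives
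\begin{equation}\label{eq:volume}
\vol_{n+1}(K_\varphi)=\frac{2^{n/2+1}}{n+1}\,V(\varphi).
\end{equation}
This volume is positive and finite, so $K_\varphi$ is a convex body. Conversely, let $K$ be a convex body satisfying \eqref{eq:class}. Then $P^{-1}(K)$ is a closed convex set containing the ray $\{0\}\times[0,\infty)$, and hence is an epigraph. Thus $K=K_\varphi$ for exactly one $\varphi$ as in the theorem.

The identity
\[
1-\langle P(\xi,z),P(\xi',z')\rangle=\frac{2\,(z+z'-\langle\xi,\xi'\rangle)}{(1+z)(1+z')}
\]
shows that $P(\xi',z')\in K_\varphi^\circ$ if and only if $z'\ge\Leg\varphi(\xi')$. Therefore $K_{\Leg\varphi}=K_\varphi^\circ$. The inequality and the equality criterion now follow from \eqref{eq:volume} and Theorem~\ref{thm:body}.

Linear changes of variable in $\varphi$ correspond to the maps $L$ in \eqref{eq:bodies}. The same identity with $(\xi',z')=(\xi,z)$ shows that the unit ball corresponds to $\|\xi\|_2^2/2$, which covers $n=1$. For $n\ge2$, the two signs in \eqref{eq:bodies} give different classes because $r_n(-1)=0<r_n(1)$. These classes are dual because $r_n^\circ(t)=r_n(-t)$.
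\end{proof}

\section{Comparison with earlier work}\label{sec:comparison}

\subsection{The original proof}

The only earlier proof we know is that of \cite{AA}. From it we have taken the reduction to profiles, the action $I_n$ with Lemma~\ref{lem:both}(i), the cone as a competitor, and the projective correspondence. Equations \eqref{eq:ode}, the arcs $\Gamma_a$ with their prolongation along a hyperbola, and the derivation of $r_n^\circ(t)=r_n(-t)$ from symmetry also appear there. Everything we use from \cite{AA} has been proved above.

The difference lies in the solution of the path problem, which occupies Sections~4--7 and the appendix of \cite{AA}. Lemma~\ref{lem:both}(ii) and compactness remove the need to construct, extend and match potentials, and to describe all calibrated curves. Lemma~\ref{lem:comparison} replaces both the separate planar calibration and the monotonicity theorem for the closing mismatch. Lemma~\ref{lem:test} identifies the constant without any appeal to continuity or differentiability of $\Sigma_n$. Finally, Lemma~\ref{lem:contact} replaces the perturbation of the cone for $n=2$ and the subdivision argument for homothety of the sections.

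The calibration method gives further information which the main theorem does not require and which we do not recover: a bound on the action in terms of the minimum of $ts$ along a path, and monotonicity of $\Sigma_n$ on each side of $a_n$. The one-dimensional interpolation in \cite[Theorem~2.6]{AA} is a separate result and is not treated here.

\subsection{Sources of the two tools}

The pair of inequalities in Lemma~\ref{lem:both} is the analogue, for the kernel $1-ts$, of a monotonicity property of the Blaschke-Santal\'o functional under optimal transport. That property is due to Kolesnikov and Werner \cite[Section~8]{KW}; see also \cite[Section~7.3]{CKLR}. In their setting the role of $I_n$ is played by a functional affine surface area, for which the Cauchy-Schwarz bound is in \cite{CFGLSW}.

Comparing a positive solution with multiples of another is a classical way to prove uniqueness for sublinear problems \cite{Kras,BO}, and the use of quotients in the maximum principle is standard \cite{PW}. Our contribution is the observation that the slab problem takes this form in the coordinates $(x,y)$, together with the evaluation of the constant through \eqref{eq:test}.

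\begin{thebibliography}{99}

\bibitem{AA}
S. Artstein-Avidan,
A sharp Santal\'o inequality in a slab with centrally symmetric sections,
arXiv:2609.38041 (2026).

\bibitem{AKM}
S. Artstein-Avidan, B. Klartag, and V.~D. Milman,
The Santal\'o point of a function, and a functional form of the Santal\'o inequality,
\emph{Mathematika} \textbf{51} (2004), 33--48.

\bibitem{Ball}
K.~M. Ball,
\emph{Isometric Problems in $\ell_p$ and Sections of Convex Sets},
Ph.D. thesis, University of Cambridge, 1986.

\bibitem{Bobkov}
S.~G. Bobkov,
Convex bodies and norms associated to convex measures,
\emph{Probab. Theory Related Fields} \textbf{147} (2010), 303--332.

\bibitem{BO}
H. Brezis and L. Oswald,
Remarks on sublinear elliptic equations,
\emph{Nonlinear Anal.} \textbf{10} (1986), 55--64.

\bibitem{CFGLSW}
U. Caglar, M. Fradelizi, O. Gu\'edon, J. Lehec, C. Sch\"utt, and E.~M. Werner,
Functional versions of $L_p$-affine surface area and entropy inequalities,
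\emph{Int. Math. Res. Not.} (2016), no.~4, 1223--1250.

\bibitem{CKLR}
A. Colesanti, A. Kolesnikov, G. Livshyts, and L. Rotem,
On weighted Blaschke-Santal\'o and strong Brascamp-Lieb inequalities,
arXiv:2409.11503 (2024).

\bibitem{FM}
M. Fradelizi and M. Meyer,
Some functional forms of Blaschke-Santal\'o inequality,
\emph{Math. Z.} \textbf{256} (2007), 379--395.

\bibitem{KW}
A.~V. Kolesnikov and E.~M. Werner,
Blaschke-Santal\'o inequality for many functions and geodesic barycenters of measures,
\emph{Adv. Math.} \textbf{396} (2022); arXiv:2010.00135.

\bibitem{Kras}
M.~A. Krasnosel'ski\u{\i},
\emph{Positive Solutions of Operator Equations},
Noordhoff, Groningen, 1964.

\bibitem{MP}
M. Meyer and A. Pajor,
On the Blaschke-Santal\'o inequality,
\emph{Arch. Math. (Basel)} \textbf{55} (1990), 82--93.

\bibitem{PW}
M.~H. Protter and H.~F. Weinberger,
\emph{Maximum Principles in Differential Equations},
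Prentice-Hall, Englewood Cliffs, NJ, 1967.

\bibitem{Santalo}
L.~A. Santal\'o,
Un invariante af\'in para los cuerpos convexos del espacio de $n$ dimensiones,
\emph{Portugal. Math.} \textbf{8} (1949), 155--161.

\bibitem{Schneider}
R. Schneider,
\emph{Convex Bodies: The Brunn-Minkowski Theory},
second expanded edition, Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
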